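\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{\it Example\/}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Todd}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\MC}{MC}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cl}[1]{\langle #1\rangle}

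\begin{document}

\title{The Riemann--Roch formula for a dg-manifold of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Riemann--Roch formula for the Todd class of an algebraic dg-manifold $\cM$ of any finite amplitude whose cohomology algebra is finitely generated. Such a dg-manifold has a virtual fundamental class of the expected dimension on the spectrum of its even cohomology, as predicted by Ciocan-Fontanine and Kapranov. In particular, if the cohomology of $\cM$ is bounded and has projective support, then Kontsevich's formula $\chi(\cM,\cE)=\int_{[\cM]^\vir}\ch(\cE)\Todd_\cM$ holds with no quasi-smoothness assumption.
\end{abstract}

\maketitle

\section{dg-manifolds and their cohomology}

We work over $\CC$ with the algebraic dg-manifolds of~\cite{CFK-Quot}, assumed to have finitely many generators. Degrees are written as lower indices, so that homological vector fields have degree $-1$.

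Thus a dg-manifold $\cM=(M,\cA,Q)$ consists of a smooth quasi-projective variety $M$ of pure dimension, a sheaf $\cA=\bigoplus_{n\geq 0}\cA_n$ of graded-commutative $\cO_M$-algebras, and a derivation $Q$ of $\cA$ of degree $-1$ with $Q^2=0$. Locally, $\cA$ is required to be freely generated over $\cO_M$ by finitely many elements of positive degree. We set
\[ V_0=\Omega^1_M,\qquad V_n=(\cA_+/\cA_+^2)_n\quad(n\geq 1). \]
These are vector bundles on $M$, and the largest $n$ with $V_n\neq 0$ is the \emph{amplitude} of $\cM$. The ideal $Q(\cA_1)\subset\cO_M$ defines a closed subscheme $Z\subset M$, the \emph{classical locus}. Along $Z$, the linear part of $Q$ is a sequence of bundle maps
\[ q_n:V_n|_Z\to V_{n-1}|_Z\qquad(n\geq 2). \]
Points of $Z$ always mean closed points.

The cohomology $H(\cA)=H_\ev(\cA)\oplus H_\odd(\cA)$ is a sheaf of $\cO_Z$-algebras. We say that $\cM$ is \emph{Noetherian} if this sheaf of algebras is finitely generated. Equivalently,
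\[ \Pi:=\Spec H_\ev(\cA) \]
is of finite type over $Z$ and $H_\odd(\cA)$ is a coherent sheaf on $\Pi$. The grading makes $\Pi$ a cone with apex $Z$. We say that $\cM$ is \emph{bounded} if $H_n(\cA)=0$ for large $n$. In that case $\cM$ is Noetherian and $\Pi_\red=Z_\red$.

\begin{example}\label{ex:koszul}
The Koszul complex of a section of a vector bundle on $M$ is a bounded dg-manifold of amplitude at most $1$. Its classical locus is the zero scheme of the section.
\end{example}

\begin{example}\label{ex:truncated}
Let $L$ be a line bundle on $M$ and let $m\geq 2$. Let $\cA$ be generated by $L$ in degree $2$ and by $L^m$ in degree $2m+1$, and let $Q$ map $L^m$ identically onto $S^mL$. This dg-manifold has amplitude $2m+1$. It is bounded, with $H(\cA)=\bigoplus_{0\leq i<m}L^i$.
\end{example}

\begin{example}
Let $g_1,\dots,g_m$ be polynomials on $M=\CC^n$. Take generators $x_i$, $y_a$, $w_i$ of degrees $1$, $2$, $3$, and set $Qx_i=g_i$, $Qy_a=0$ and $Qw_i=\sum_a(\partial_ag_i)\,y_a$. This dg-manifold is Noetherian. Up to nilpotents, $\Pi$ is the total space of the Zariski tangent spaces of $Z$.
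\end{example}

A \emph{dg-vector bundle} on $\cM$ is a sheaf $\cE$ of dg-modules over $\cA$ which is locally free of finite rank as a graded module. Writing $W=\cE/\cA_+\cE$, we put
\[ [\cE]=\sum_n(-1)^n[W_n]\in K^0(M). \]
The class of the tangent dg-vector bundle is $T=\sum_{n\geq 0}(-1)^n[V_n^\vee]$, and its rank is the \emph{virtual dimension} of $\cM$. We use the same symbols for the pullbacks of these classes to schemes over $M$. The Grothendieck group of coherent sheaves is denoted by $G_0$.

\begin{lemma}\label{lem:module}
Let $\cE$ be a dg-vector bundle on a Noetherian dg-manifold. Then $H(\cE)$ is a coherent sheaf on $\Pi$, and the class
\[ \cl{\cE}:=[H_\ev(\cE)]-[H_\odd(\cE)]\in G_0(\Pi) \]
satisfies $\cl{\cE}=[\cE]\cdot\cl{\cA}$.
\end{lemma}

\begin{proof}
The submodules $\cA\cdot\cE_{\leq n}$ are stable under the differential. They form a finite filtration of $\cE$ with quotients $(\cA\otimes W_n,Q\otimes 1)$. The resulting long exact sequences are linear over $H_\ev(\cA)$, and both assertions follow.
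\end{proof}

\section{Todd class and virtual class of a dg-manifold}

Mehta, Sti\'enon and Xu~\cite{MSX} attach to a dg-vector bundle $\cE$ an Atiyah class $\alpha_\cE$, and they build a Todd class from the supertraces $\str\alpha_\cE^k$. In the algebraic setting connections exist only locally. The class $\alpha_\cE$ lies in the first hypercohomology group of $\Omega^1_\cA\otimes_\cA\End\cE$, and it is represented by the commutators $[Q,\nabla]$ together with the differences of the local connections $\nabla$.

Along a morphism from a smooth variety to $Z$, the dg-vector bundle $\cE$ pulls back to a complex of vector bundles with terms $W_n$, and $\alpha_\cE$ pulls back to the ordinary Atiyah class of that complex. On algebraic cycles, the classes $\str\alpha_\cE^k$ are therefore computed by the Chern character of $[\cE]$. Accordingly, we write
\[ \ch(\cE):=\ch([\cE]),\qquad \Todd_\cM:=\Todd(T), \]
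and regard these as operators on the rational Chow groups of schemes over $Z$. Our Todd series is $x/(1-e^{-x})$, the inverse of the one used in~\cite{MSX}.

The Todd class of a complex manifold enters both the Duflo--Kontsevich isomorphism and the Riemann--Roch formula. The first of these was extended to dg-manifolds by Liao, Sti\'enon and Xu~\cite{LSX18,LSX26}. The second was proposed by Kontsevich~\cite{Kontsevich} for \emph{quasi-smooth} dg-manifolds, those whose tangent complexes have cohomology in degrees $0$ and $1$ only. In that case it was proved by Ciocan-Fontanine--Kapranov~\cite{CFK} and Fantechi--G\"ottsche~\cite{FG}, with the virtual class of~\cite{BF} in the role of the fundamental class. See~\cite{LS,Savvas} for relative versions and for weaker obstruction theories.

We shall use the case of Example~\ref{ex:koszul}. Here $\tau_X:G_0(X)\to A_*(X)_\QQ$ is the Riemann--Roch transformation of~\cite[Theorem~18.2]{Fulton}.

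\begin{theorem}[{\cite[Theorem~4.2.3]{CFK}}]\label{thm:koszul}
Let $s$ be a section of a vector bundle $F$ on a smooth quasi-projective variety $Y$. Let $X$ be its zero scheme, $K$ its Koszul complex, and $e(F,s)\in A_{\dim Y-\rk F}(X)$ its localized top Chern class. Then
\[ \tau_X\Big(\sum_k(-1)^k[H_k(K)]\Big)=\Todd(T_Y-F)\cap e(F,s). \]
\end{theorem}

In higher amplitude the virtual dimension can exceed the dimension of $Z$, so a virtual class cannot in general live on $Z$. Ciocan-Fontanine and Kapranov~\cite[\S0.3]{CFK} predicted that it should lie in the Chow group of $\Pi$ in the expected dimension, that it should come from $\cl{\cA}$, and that the action of $\CC^*$ on $\Pi$ should localize it back to $Z$. This prediction presupposes that $\Pi$ is of finite type and that $H_\odd(\cA)$ is coherent, in other words that $\cM$ is Noetherian. In Section~\ref{sec:RR} we prove it under that hypothesis alone.

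For bounded derived schemes, the quotient of $\tau\cl{\cA}$ by the Todd class has been used as a definition of the virtual class~\cite[\S3.1]{Toen}. In that case our result says that this quotient is homogeneous of the expected dimension and comes from an integral cycle. The classes of Borisov--Joyce~\cite{BJ} and Oh--Thomas~\cite{OT} are of a different kind: they require a shifted symplectic structure and have half the virtual dimension.

Some hypothesis on $\cM$ is unavoidable, already in amplitude $2$.

\begin{example}\label{ex:nogo}
Let $M=\CC$, with coordinate $w$, and let $\cA=\cO_M[x,y]$ with $|x|=1$ and $|y|=2$. Consider the homological vector fields
\[ Q'=w\frac{\partial}{\partial x}\qquad\text{and}\qquad Q''=wx\frac{\partial}{\partial y}. \]
They define two proper families of virtual dimension $0$ over the line, with the same fiber at $w=0$. The other fibers are quasi-isomorphic to the empty set for $Q'$ and to a point for $Q''$. Hence no count of points extends to all dg-manifolds in a deformation invariant way. The second family is not Noetherian, since $H_\ev=\CC[w]$ and $H_\odd=x\,\CC[y]$.
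\end{example}

\section{Maurer--Cartan points of a dg-manifold}

Let $\cJ\subset\cA$ be the ideal generated by the elements of odd degree. Then $Y:=\Spec(\cA/\cJ)$ is smooth over $M$, and $\cJ/\cJ^2$ is the dual of a vector bundle $F$ on $Y$. Since $Q(\cJ^k)\subset\cJ^{k-1}$, the derivation $Q$ induces a linear map $\cJ/\cJ^2\to\cA/\cJ$, that is, a section $s$ of $F$. The complex
\begin{equation}\label{eq:gr}
K=\bigoplus_{k\geq 0}\cJ^k/\cJ^{k+1},
\end{equation}
with the differential induced by $Q$, is the Koszul complex of $s$. This construction is borrowed from rational homotopy theory, where $K$ is Halperin's associated pure model~\cite{Halperin}.

We call the zero scheme $\MC\subset Y$ of $s$ the \emph{Maurer--Cartan scheme} of $\cM$. It is a cone with apex $Z$. Let $\cA(z)$ denote the fiber of $\cA$ at $z\in Z$. The points of $\MC$ over $z$ are the ungraded algebra homomorphisms
\[ \varphi:\cA(z)\to\CC\quad\text{with}\quad\varphi\circ Q=0. \]
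The apex corresponds to the augmentation $\varepsilon$. Even cycles define functions on $\MC$, and even boundaries vanish there. We thus obtain a morphism of cones
\[ h:\MC\to\Pi. \]

The scheme $\MC$ is not invariant under quasi-isomorphisms. We shall improve it by means of the following standard cancellation.

\begin{lemma}\label{lem:cancel}
Let $M=\Spec R$ and $A=\Gamma(M,\cA)$. Let $U\subset A_{\geq 2}$ be a graded projective $R$-submodule such that
\[ U\oplus U\to A_+/A_+^2,\qquad(a,b)\mapsto a+Qb, \]
is split injective. Then $A'=A/(U,QU)$ defines a dg-manifold, whose module of generators is the cokernel of this map, and $A\to A'$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The dg-subalgebra $C=S_R(U\oplus QU)$ is quasi-isomorphic to $R$. Lifting a graded complement $V'$ of the image, we can write $A=C\otimes_RS_R(V')$ as a graded algebra. The dg-submodules $C\otimes S_R(V')_{\leq n}$ filter $A$, with quotients $(C\otimes S_R(V')_n,Q\otimes 1)$. The map $A\to A\otimes_CR=A'$ is a quasi-isomorphism on each quotient, and the filtration is finite in each degree.
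\end{proof}

Suppose that $M=\Spec R$ and that $\cM$ is Noetherian. Odd elements are nilpotent, so there are cycles $f_1,\dots,f_r\in A$ of positive even degree such that $H(A)$ is a finite module over $R[f]=R[f_1,\dots,f_r]$. We call them \emph{parameters}.

\begin{lemma}\label{lem:key}
Let $f_1,\dots,f_r$ be parameters, and let $z\in Z$ be a point with $q_{2j}(z)=0$ for all $j\geq 1$. Then $\varepsilon$ is the only point of $\MC$ over $z$ at which all the $f_i$ vanish.
\end{lemma}

For minimal Sullivan algebras with finite-dimensional cohomology, the corresponding statement is a theorem of Halperin~\cite{Halperin}. Sullivan algebras with Noetherian cohomology are studied in~\cite{GHS}. The idea of testing modules on a graded field $\CC[u^{\pm 1}]$ comes from~\cite{Mathew}, and the resolution in the second step below is the usual acyclic closure, see~\cite{FHT}.

\begin{proof}
\emph{Step 1: reduction to the minimal case.}
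Put $B=\cA(z)$. It is quasi-isomorphic to the Koszul complex of the stalk $\cA_z$ on a system of local coordinates at $z$. Hence $H(B)$ is finite over $\CC[f]$.

Apply Lemma~\ref{lem:cancel} to $B$, taking for $U$ a lift of a complement of the kernel of the linear part of $Q$. By hypothesis $U$ is odd, so every Maurer--Cartan point kills $U$ and $QU$. After passing to the quotient, we may assume that $B$ is freely generated by elements $v_1,\dots,v_m$ of nondecreasing positive degrees, with $Qv_i\in B_+^2$. Then $Qv_i$ involves only $v_1,\dots,v_{i-1}$.

\emph{Step 2: a resolution of $\CC$.}
We construct inductively dg-algebras
\[ P_i=\CC[v_1,\dots,v_i,\bar v_1,\dots,\bar v_i],\qquad|\bar v_i|=|v_i|+1, \]
such that $H(P_i)=\CC$ and
\begin{equation}\label{eq:closure}
Q\bar v_i=v_i-b_i\quad\text{with}\quad b_i\in(v_1,\dots,v_{i-1})\cdot(P_{i-1})_+.
\end{equation}
Suppose that $P=P_{i-1}$ has been constructed, and let $\fm\subset P$ be the ideal $(v_1,\dots,v_{i-1})$. We have $Q(P)\subset\fm$ and $Q(\fm)\subset\fm^2$. The cycle $Qv_i\in\fm^2$ equals $Qb$ for some $b\in P$ of degree $|v_i|$. Write $b=b'+b''$, where $b'$ is a polynomial in the $\bar v_j$ and $b''\in\fm$. Then $Qb'\in\fm^2$.

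Suppose that $b'\neq 0$, and let $c$ be its component of lowest polynomial degree $p\geq 1$. By~\eqref{eq:closure}, the component of $Qb'$ in $\fm/\fm^2$ of polynomial degree $p-1$ in the $\bar v_j$ is $\sum_jv_j\,\partial c/\partial\bar v_j$. This is nonzero by Euler's identity, which is a contradiction. Hence $b\in\fm$.

Since $Qv_j=Qb_j$ for $j<i$, we can replace each linear term $v_j$ of $b$ by $b_j$ without changing $Qb$. This gives $b_i\in\fm P_+$ with $Qb_i=Qv_i$, and we define $Q\bar v_i$ by~\eqref{eq:closure}. As a dg-algebra, $P_i=P\otimes\CC[v_i-b_i,\bar v_i]$, so $H(P_i)=\CC$. In the end, $P_m$ is a semi-free resolution of $\CC$ over $B$.

\emph{Step 3: base change.}
Let $\varphi\neq\varepsilon$ be a Maurer--Cartan point of $B$. Let $\Bbbk=\CC[u^{\pm 1}]$, with $|u|=2$ and zero differential. Sending odd elements to $0$ and a homogeneous even element $a$ to $\varphi(a)u^{|a|/2}$ defines a morphism of dg-algebras $B\to\Bbbk$.

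Let $i$ be the first index with $\varphi(v_i)\neq 0$. By~\eqref{eq:closure}, the element $Q\bar v_i$ becomes a unit in the algebra $P_m\otimes_B\Bbbk$. Hence $\CC\otimes^L_B\Bbbk=0$. A dg-module over $B$ with finite-dimensional cohomology is built, through its truncations, from finitely many shifts of $\CC$. Therefore $N\otimes^L_B\Bbbk=0$ for every such module $N$.

Take $N=B[e_1,\dots,e_r]$, where $e_i$ is odd and $Qe_i=f_i$. Its cohomology is finite over $\CC[f]$ and is killed by the $f_i$, so it is finite-dimensional. If all the $\varphi(f_i)$ were zero, then $N\otimes^L_B\Bbbk=\Bbbk[e_1,\dots,e_r]$ would have zero differential and could not be acyclic.
\end{proof}

We can now show that finite generation excludes the phenomenon of Example~\ref{ex:nogo}.

\begin{proposition}\label{prop:rank}
If $\cM$ is Noetherian, then for every $j\geq 1$ the rank of $q_{2j}$ is locally constant on $Z$.
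\end{proposition}

\begin{proof}
Fix $z\in Z$ and replace $M$ by a small affine neighborhood of $z$. Let $U\subset A$ be spanned by lifts of bases of complements of the kernels of the maps $q_{2j}(z)$. After shrinking $M$, we may apply Lemma~\ref{lem:cancel}. This divides the complex $(V_{\geq 1}|_Z,q)$ by an acyclic subcomplex, and so it lowers the rank of each $q_{2j}$ by a constant. We may thus assume that all $q_{2j}(z)$ vanish, and we must show that they vanish at nearby points.

Choose parameters $f_i$. The scheme $\Proj\big(\cO(\MC)/(f)\big)$ is proper over $Z$, and its fiber over $z$ is empty by Lemma~\ref{lem:key}. So is its fiber over any $z'$ in some neighborhood of $z$. Over such a point $z'$, the only common zero of the $f_i$ on $\MC$ is $\varepsilon$.

Suppose that $q_{2j}(z')\neq 0$. Then $\cA(z')$ has a system of free generators containing an element $y$ of degree $2j$ together with $x=Qy$. Put $D=\partial/\partial x$ and $\theta=[Q,D]$. The derivation $\theta$ is even and commutes with $Q$. It lowers degrees, hence is locally nilpotent, and $\theta y=1$. Thus $\varphi=\varepsilon\circ\exp\theta$ is a Maurer--Cartan point with $\varphi(y)=1$.

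For $k\geq 1$, the element $\theta^kf_i=QD\theta^{k-1}f_i$ is a boundary. Consequently $\varphi(f_i)=\varepsilon(f_i)=0$ for all $i$, which contradicts the choice of $z'$.
\end{proof}

Proposition~\ref{prop:rank} also shows that the Noetherian hypothesis is a real restriction. It fails for every derived moduli space on which the rank of $q_2$ jumps, and we claim nothing about such spaces. The ranks of the maps $q_{2j+1}$, on the other hand, are free to jump.

\section{Todd class and Riemann--Roch formula}\label{sec:RR}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\cM$ be a Noetherian dg-manifold of virtual dimension $d$ and of arbitrary amplitude. There is a unique class $[\cM]^\vir\in A_d(\Pi)_\QQ$ such that
\[ \tau_\Pi\big([H_\ev(\cE)]-[H_\odd(\cE)]\big)=\ch(\cE)\,\Todd_\cM\cap[\cM]^\vir \]
for every dg-vector bundle $\cE$ on $\cM$. It is the image of a class in the integral Chow group $A_d(\Pi)$.
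\end{theorem}

If $\cM$ is bounded, then $\Pi$ and $Z$ have the same groups $G_0$ and $A_*$. Since $\tau$ commutes with proper push-forward, we obtain the following formula.

\begin{corollary}
Let $\cM$ be a bounded dg-manifold whose classical locus $Z$ is projective. For every dg-vector bundle $\cE$ on $\cM$,
\[ \chi(\cM,\cE):=\sum_{i,n}(-1)^{i+n}\dim H^i\big(Z,H_n(\cE)\big)=\int_{[\cM]^\vir}\ch(\cE)\,\Todd_\cM. \]
In particular, $\chi(\cM,\cE)=0$ if $d<0$, and $\chi(\cM,\cE)=\rk[\cE]\cdot\deg[\cM]^\vir$ if $d=0$.
\end{corollary}

The proof of Theorem~\ref{thm:main} compares $\cM$ with the Koszul complex~\eqref{eq:gr}. Call $\cM$ \emph{semi-minimal} if $M$ is affine and $q_{2j}(z)=0$ for all $j\geq 1$ and all $z\in Z$.

\begin{lemma}\label{lem:model}
Let $\cM$ be a Noetherian dg-manifold with $M$ affine. There are an \'etale morphism $M'\to M$, which is an isomorphism over $Z$, and a semi-minimal dg-manifold $\cM'$ obtained from the pullback of $\cM$ to $M'$ by Lemma~\ref{lem:cancel}. It has the same cohomology algebra as $\cM$ and the same class $T$ in $K^0(Z_\red)$.
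\end{lemma}

\begin{proof}
Write $M=\Spec R$ and $Z_\red=\Spec R/I$. By Proposition~\ref{prop:rank}, the kernel and the image of $q_{2j}$ are subbundles over $Z_\red$. Choose a complement $\bar U_j$ of the kernel.

Every finite projective $R/I$-module lifts to a finite projective module over some \'etale $R$-algebra $R'$ with $R'/IR'=R/I$ \cite[Tag~07M5]{Stacks}. Applying this finitely many times, we lift all the $\bar U_j$ to projective $R'$-modules $U_j$. Their inclusions lift to maps $U_j\to A_{2j}\otimes_RR'$. For $U=\bigoplus_jU_j$, the map in Lemma~\ref{lem:cancel} is injective on the fibers over $Z$. It therefore becomes split injective after we invert an element of $1+IR'$. The lemma now yields $\cM'$, which is semi-minimal by construction.

An \'etale morphism which is an isomorphism over $Z_\red$ is an isomorphism over $Z$. Hence $H(A\otimes_RR')=H(A)\otimes_RR'=H(A)$. The class $T$ is unchanged because $U$ and $QU$ have opposite parities.
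\end{proof}

\begin{theorem}\label{thm:pure}
Let $\cM$ be a semi-minimal Noetherian dg-manifold.
\begin{enumerate}
\item The morphism $h:\MC\to\Pi$ is finite.
\item We have $\cl{\cA}=h_*\sum_k(-1)^k[H_k(K)]$ in $G_0(\Pi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose parameters $f_i$. By Lemma~\ref{lem:key}, the scheme $\Proj\big(\cO(\MC)/(f)\big)$ is empty. So $\cO(\MC)/(f)$ vanishes in large degrees and is a finite $R$-module. By induction on the degree, homogeneous lifts of its generators generate $\cO(\MC)$ as a module over $R[f]$. This proves~(1).

For (2) we use the analogue of Halperin's odd spectral sequence. Put $J=\Gamma(M,\cJ)$, and $J^k=A$ for $k\leq 0$. The subspaces
\[ \mathcal{F}^pA_n=J^{p+n}\cap A_n \]
form a decreasing filtration of $A$ by subcomplexes, which is finite in each degree. The associated graded complex is $K$. We obtain a spectral sequence with $E_1=H(K)$ which converges to $H(A)$. The differential $d_r$ reverses the parity of $n$ and raises the $J$-adic degree $k=p+n$ by $r-1$. Since $J$ is nilpotent, only finitely many $d_r$ are nonzero.

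Multiplication by a cycle of even degree $m$ is a chain map which sends $\mathcal{F}^p$ into $\mathcal{F}^{p-m}$. Thus the even cycles act on the spectral sequence. On $E_1$ they act through $\cO(\MC)$, so the even boundaries act by zero on $E_1$ and on all later pages. Hence the pages $E_r$ for $r\geq 1$, summed over all bidegrees, are modules over $H_\ev(A)$, and the $d_r$ are linear. These modules are finite by~(1).

It follows that the class $[E_r^\ev]-[E_r^\odd]\in G_0(\Pi)$ is independent of $r$. For $r=1$ it is the right-hand side of~(2), because $n\equiv k\pmod 2$ on $K$. For large $r$, the page $E_r$ is the associated graded of $H(A)$ for the finite filtration by the submodules of classes represented in $J^k$. Its class is therefore $\cl{\cA}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness holds because $\Todd_\cM$ is invertible. By Lemma~\ref{lem:module} and the module property of $\tau$, it is enough to treat $\cE=\cA$.

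Suppose first that $M$ is affine. Chern classes act on $A_*(\Pi)$ through their restrictions to $\Pi_\red$, so by Lemma~\ref{lem:model} we may assume that $\cM$ is semi-minimal. Since $M$ is affine, $\cA$ is the free algebra on $\bigoplus_{n\geq 1}V_n$. Thus $Y$ is the total space of $\bigoplus_{j\geq 1}V_{2j}^\vee$, and $F$ is the pullback of $\bigoplus_{j\geq 0}V_{2j+1}^\vee$. In particular, $[T_Y]-[F]=T$. Define
\begin{equation}\label{eq:vir}
[\cM]^\vir:=h_*\,e(F,s)\in A_d(\Pi).
\end{equation}
Theorems~\ref{thm:pure} and~\ref{thm:koszul}, the covariance of $\tau$ and the projection formula give
\[ \tau_\Pi\cl{\cA}=h_*\big(\Todd(T)\cap e(F,s)\big)=\Todd_\cM\cap[\cM]^\vir. \]

In general, by Jouanolou's lemma~\cite{Jouanolou}, there is a torsor $p:\tilde M\to M$ under a vector bundle, say of rank $m$, with $\tilde M$ affine. The pullback $\tilde\cM$ of $\cM$ is Noetherian, with cone $\tilde\Pi=\Pi\times_M\tilde M$ and tangent class $T+[T_p]$. Flat pullback
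\[ p^*:A_*(\Pi)\to A_{*+m}(\tilde\Pi) \]
is an isomorphism. Indeed, $\tilde\Pi$ is the complement of a hyperplane subbundle in a projective bundle over $\Pi$, so this follows from~\cite[Theorem~3.3]{Fulton}. Define $[\cM]^\vir\in A_d(\Pi)$ by $p^*[\cM]^\vir=[\tilde\cM]^\vir$. By the formula for $\tau$ of a smooth pullback~\cite[Theorem~18.2(3)]{Fulton} and the affine case,
\[ \Todd(T_p)\cap p^*\tau_\Pi\cl{\cA}=\tau_{\tilde\Pi}\big(p^*\cl{\cA}\big)=\Todd(T_p)\cap p^*\big(\Todd_\cM\cap[\cM]^\vir\big). \]
Cancelling $\Todd(T_p)$ and $p^*$ completes the proof.
\end{proof}

Formula~\eqref{eq:vir} also shows that the virtual class is invariant under deformations with Noetherian total space.

\begin{proposition}
Let $\cM$ be a Noetherian dg-manifold, let $M\to S$ be a smooth morphism to a smooth curve, and let $\cM_o$ be the fiber over a point $o\in S$. Then $\cM_o$ is Noetherian, the natural map $g$ from its cone to $\Pi\times_S\{o\}$ is finite, and
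\[ g_*[\cM_o]^\vir=o^![\cM]^\vir \]
in rational Chow groups, where $o^!$ is the refined Gysin map.
\end{proposition}

\begin{proof}
The long exact sequence for multiplication by a local coordinate at $o$ shows that the cohomology of $\cM_o$ is a finite module over $H_\ev(\cA)$. This gives the first two assertions. The torsor and the semi-minimal model used for $\cM$ restrict to a torsor and a semi-minimal model for $\cM_o$, and the triple $(Y,F,s)$ restricts with them. Refined Gysin maps commute with flat pullback, proper push-forward and localized top Chern classes~\cite[Theorems~6.2 and~6.4]{Fulton}. The formula thus follows from~\eqref{eq:vir}.
\end{proof}

It remains to localize the virtual class back to $Z$. Let $\cM$ be Noetherian, and assume that $Z$ is connected. For $j\geq 1$, the image of $q_{2j}$ on $Z_\red$ is a subbundle $B_j\subset V_{2j-1}$ by Proposition~\ref{prop:rank}. Put $B_0=0$ and
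\[ T_j=[V_{2j}^\vee]-[B_j^\vee]-[(V_{2j+1}/B_{j+1})^\vee]\in K^0(Z_\red),\qquad r_j=\rk T_j\qquad(j\geq 0), \]
so that $T=\sum_jT_j$. Writing $s(Z,M)$ for the Segre class, set
\[ [Z]_0=\big\{c\big((V_1/B_1)^\vee\big)\cap s(Z,M)\big\}_{r_0}\in A_{r_0}(Z). \]
For a quasi-smooth dg-manifold, this is the class of~\cite{BF}.

Let $\CC^*$ act on $\Pi$ by scaling the functions of degree $2j$ with weight $j$. We denote by $t$ the equivariant parameter~\cite{EG} and by $i:Z\to\Pi$ the apex. For a class $G$ in $K$-theory, we write $c(G;x)=\sum_kc_k(G)x^k$.

\begin{proposition}\label{prop:loc}
The class $[\cM]^\vir$ lifts to an equivariant class on $\Pi$ which, with rational coefficients and after inverting $t$, equals
\begin{equation}\label{eq:loc}
i_*\Big(\prod_{j\geq 1}(jt)^{-r_j}\,c\big(-T_j;\tfrac{1}{jt}\big)\cap[Z]_0\Big).
\end{equation}
If $\cM$ is bounded, then $\delta:=-\sum_{j\geq 1}r_j$ is nonnegative, and
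\begin{equation}\label{eq:bounded}
[\cM]^\vir=\prod_{j\geq 1}j^{-r_j}\cdot\Big\{\prod_{j\geq 1}c\big(-T_j;\tfrac1j\big)\Big\}_\delta\cap[Z]_0
\end{equation}
in $A_d(Z)_\QQ$, where $\{\ \}_\delta$ denotes the part of codimension $\delta$.
\end{proposition}

\begin{proof}
The classes $T_j$ for $j\geq 1$ and $[Z]_0$ are compatible with the pullback $p^*$, which is also an isomorphism on equivariant Chow groups. They are unchanged by Lemma~\ref{lem:model}. We may therefore assume that $\cM$ is semi-minimal, so that all $B_j$ vanish.

The section $s$ is equivariant if $V_{2j}^\vee$ and $V_{2j+1}^\vee$ are both given weight $j$. Thus~\eqref{eq:vir} defines an equivariant class. The fixed locus of $Y$ is $M$. On it, the fixed part of $s$ is a section of $V_1^\vee$ with zero scheme $Z$, whose localized top Chern class is $[Z]_0$ by~\cite[Proposition~6.1]{Fulton}. The localization formula~\cite[\S1]{GP} states that $e(F,s)$ is the push-forward of this class multiplied by the equivariant Euler class of the moving part of $F-T_Y$. That moving part is $-\sum_{j\geq 1}T_j$, with $T_j$ in weight $j$. Applying $h_*$ gives~\eqref{eq:loc}.

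Now let $\cM$ be bounded. By Theorem~\ref{thm:pure}, the fiber of $\MC$ over a point of $Z$ has dimension $0$. It is defined by $\sum_{j\geq 1}\rk V_{2j+1}$ equations in $\sum_{j\geq 1}\rk V_{2j}$ variables, so $\delta\geq 0$. The action on $\Pi_\red=Z_\red$ is trivial, so the equivariant Chow group is $A_*(Z)[t]$. Hence $[\cM]^\vir$ is the coefficient of $t^0$ in~\eqref{eq:loc}, which is~\eqref{eq:bounded}.
\end{proof}

\begin{example}
In Example~\ref{ex:truncated} we have $[Z]_0=[M]$, $T_1=[L^{-1}]$ and $T_m=-[L^{-m}]$, so~\eqref{eq:bounded} gives $[\cM]^\vir=m[M]$. With $\ell=c_1(L)$, Theorem~\ref{thm:main} reduces to the identity
\[ \sum_{i=0}^{m-1}e^{i\ell}=m\cdot\frac{\ell}{e^{\ell}-1}\cdot\frac{e^{m\ell}-1}{m\ell}. \]
\end{example}

\begin{thebibliography}{99}

\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{BJ} D.~Borisov and D.~Joyce, \emph{Virtual fundamental classes for moduli spaces of sheaves on Calabi--Yau four-folds}, Geom. Topol. \textbf{21} (2017), 3231--3311.

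\bibitem{CFK-Quot} I.~Ciocan-Fontanine and M.~Kapranov, \emph{Derived Quot schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 403--440.

\bibitem{CFK} I.~Ciocan-Fontanine and M.~Kapranov, \emph{Virtual fundamental classes via dg-manifolds}, Geom. Topol. \textbf{13} (2009), 1779--1804. Numbering as in arXiv:math/0703214.

\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{FG} B.~Fantechi and L.~G\"ottsche, \emph{Riemann--Roch theorems and elliptic genus for virtually smooth schemes}, Geom. Topol. \textbf{14} (2010), 83--115.

\bibitem{FHT} Y.~F\'elix, S.~Halperin, and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics, vol.~205, Springer, 2001.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

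\bibitem{GHS} J.~P.~C.~Greenlees, K.~Hess, and S.~Shamir, \emph{Complete intersections in rational homotopy theory}, J. Pure Appl. Algebra \textbf{217} (2013), 636--663.

\bibitem{Halperin} S.~Halperin, \emph{Finiteness in the minimal models of Sullivan}, Trans. Amer. Math. Soc. \textbf{230} (1977), 173--199.

\bibitem{Jouanolou} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Algebraic $K$-theory~I, Lecture Notes in Math., vol.~341, Springer, 1973, pp.~293--316.

\bibitem{Kontsevich} M.~Kontsevich, \emph{Enumeration of rational curves via torus actions}, The moduli space of curves, Progr. Math., vol.~129, Birkh\"auser, 1995, pp.~335--368.

\bibitem{LSX18} H.-Y.~Liao, M.~Sti\'enon, and P.~Xu, \emph{Formality theorem for differential graded manifolds}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018), 27--43.

\bibitem{LSX26} H.-Y.~Liao, M.~Sti\'enon, and P.~Xu, \emph{Duflo--Kontsevich-type isomorphisms for Tamarkin--Tsygan calculi of dg manifolds}, arXiv:2608.07362.

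\bibitem{LS} P.~Lowrey and T.~Sch\"urg, \emph{Grothendieck--Riemann--Roch for derived schemes}, arXiv:1208.6325.

\bibitem{Mathew} A.~Mathew, \emph{Residue fields for a class of rational $E_\infty$-rings and applications}, J. Pure Appl. Algebra \textbf{221} (2017), 707--748.

\bibitem{MSX} R.~A.~Mehta, M.~Sti\'enon, and P.~Xu, \emph{The Atiyah class of a dg-vector bundle}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 357--362.

\bibitem{OT} J.~Oh and R.~P.~Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I}, Duke Math. J. \textbf{172} (2023), 1333--1409.

\bibitem{Savvas} M.~Savvas, \emph{Virtual Riemann--Roch theorems for almost perfect obstruction theories}, arXiv:2207.14397.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem{Toen} B.~To\"en, \emph{Derived algebraic geometry}, EMS Surv. Math. Sci. \textbf{1} (2014), 153--240.

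\end{thebibliography}

\end{document}
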